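\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\Mh}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Undecidability in $\A^1$-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

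\begin{abstract}
Over a subfield of $\C$, no algorithm decides whether the motivic sphere
lies in the thick subcategory generated by a given compact motivic spectrum.
Over any field and for any $n$, no algorithm decides whether two
$n$-connected motivic spaces of finite type are $\A^1$-weakly equivalent.
Both problems are decidable in classical homotopy theory, the second for
$n\ge 1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be a field. Write $\HH_\bullet(k)$ for the homotopy category of
pointed motivic spaces, $\SH(k)$ for the stable motivic homotopy category,
$\SH(k)^c$ for its compact objects and $\one$ for the sphere spectrum.
If $k$ is countable, then so is $\SH(k)^c$, and so are the sets of maps in
$\HH_\bullet(k)$ between spaces of finite type. The stable statement is
V.~Voevodsky's \cite[Proposition 5.5]{voevodsky}, and proofs of both were
given by N.~Naumann and M.~Spitzweck \cite[Theorems 1 and 2]{ns}.

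In classical homotopy theory the corresponding countable sets are also
accessible to algorithms, once the fundamental group is out of the way.
E.~H.~Brown showed that the homotopy groups of a simply connected finite
complex are computable \cite{brown}. One can decide whether two maps between
such complexes are homotopic \cite{fv}, and whether two such complexes are
homotopy equivalent \cite{nw}. By the thick subcategory theorem \cite{hs},
the sphere can be built from a finite spectrum $X$ by cofibres, shifts and
retracts if and only if $H_*(X,\Q)\neq 0$. We show that the last three
decision problems become unsolvable in $\A^1$-homotopy theory.

For $X\in\SH(k)^c$, let $\langle X\rangle$ be the thick subcategory generated
by $X$. The spectra in our decision problems are cofibres of matrices whose
entries come from a fixed finite list of maps, and the input of an algorithm
is such a matrix. Our main result is the following.

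\begin{theorem}\label{1}
Let $k\subseteq\C$ be a subfield.
\begin{itemize}
\item[i)] No algorithm decides, given $X\in\SH(k)^c$, whether
$\one\in\langle X\rangle$.
\item[ii)] There is a single $G\in\SH(k)^c$ such that no algorithm decides,
given $X\in\SH(k)^c$, whether $X\in\langle G\rangle$.
\item[iii)] For every finitely presented group $\Pi$ there is $G\in\SH(k)^c$
such that $\Pi$ embeds into the group of automorphisms of $\one$ in the
Verdier quotient $\SH(k)^c/\langle G\rangle$.
\end{itemize}
All three statements remain true if $\langle X\rangle$ is taken to mean the
thick subcategory generated by all $\Sigma^{a,b}X$, $a,b\in\Z$.
\end{theorem}

The geometric input is the following universality property, which we
establish in Section \ref{diagrams} using elliptic curves. Here $D(\F_2)$ is
the derived category of $\F_2$-vector spaces.

\begin{theorem}\label{2}
Let $k\subseteq\C$ be a subfield, $P$ a finite poset and $p_0\in P$. There is
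a functor $Y:P\to\SH(k)^c$ with $Y(p_0)=\one$ and the following property. For
every functor $\Lh$ from $P$ to $\F_2$-vector spaces of arbitrary dimension,
there is an exact functor $F:\SH(k)^c\to D(\F_2)$ such that
\[ F\circ\Sigma^{2b,b}\circ Y\cong\Lh\qquad\mbox{for all }b\in\Z.\]
\end{theorem}

Section \ref{unstable} is independent of this and treats motivic spaces.

\begin{theorem}\label{3}
Let $k$ be any field and $n\ge 0$.
\begin{itemize}
\item[i)] There are $n$-fold simplicial suspensions $W,X$ of pointed motivic
spaces of finite type such that no algorithm decides whether two given maps
$W\to X$ agree in $\HH_\bullet(k)$.
\item[ii)] There is such a suspension $X_0$ for which no algorithm decides
whether another given one is isomorphic to $X_0$ in $\HH_\bullet(k)$.
\end{itemize}
\end{theorem}

These spaces are defined over the prime field and are
$\A^1$-$(n-1)$-connected by F.~Morel's connectivity theorem \cite{morel}. So
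for $n\ge 2$ the result does not come from the fundamental group.
Theorem \ref{1} is proved in Section \ref{stable}.

Two limitations should be stated. The functors of Theorem \ref{2} are not
monoidal, so we do not settle the deeper problem of classifying the thick
\emph{tensor ideals} of $\SH(k)^c$; see \cite{ss} for recent work on the
analogous problem for motives. Moreover, the invariants used for
Theorem \ref{3} do not survive $\Pa^1$-stabilization, and the spaces in that
theorem are not claimed to be smooth schemes.

\subsection*{Acknowledgements}
Obtaining a complicated ring by inverting arrows in a finite diagram is a
known technique; compare A.~Efimov's description of finite cell dg categories
as quotients of exceptional collections \cite{efimov}. What is new in
Theorem \ref{2} is that all representations of such a diagram can be seen
inside $\SH(k)^c$, starting from the sphere. Its proof relies on
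M.~Bondarko's weight complex. The group theory in Section \ref{unstable} is
due to K.~Mihailova and C.~Miller, and the birational sheaves used there go
back to \cite{am} and \cite{ks}.

\section{Finite diagrams of motivic spectra}\label{diagrams}

In this Section we prove Theorem \ref{2}. Let $\Chow$ be the category of
covariant Chow motives over $\C$ with integer coefficients, viewed as a full
subcategory of $\DM_{gm}(\C)$. We use three known facts.

\begin{itemize}
\item[(A)] Base change to $\C$, followed by passage to the motive, is an exact
symmetric monoidal functor $M:\SH(k)^c\to\DM_{gm}(\C)$ \cite{ro}.
\item[(B)] There is an exact functor $t:\DM_{gm}(\C)\to K^b(\Chow)$, the weight
complex, whose restriction to $\Chow$ is the inclusion in degree zero
\cite[Section 6]{bondarko}.
\item[(C)] If $E_1,\ldots,E_m$ are pairwise non-isogenous complex elliptic
curves without complex multiplication, then the Hodge group of
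$\prod_v E_v$ is $\prod_v\SL(H_1(E_v,\Q))$ \cite{imai}.
\end{itemize}

Choose distinct odd primes $\ell_1,\ldots,\ell_m$ and let $E_v/\Q$ be the
elliptic curve $y^2=x(x-1)(x-\ell_v)$. The largest prime at which $E_v$ has
potentially multiplicative reduction is $\ell_v$. Hence the $E_v$ have no
complex multiplication and are pairwise non-isogenous over $\C$. Consider the
integral Hodge structure of weight zero
\[ H_v:=\End_\Z(H_1(E_v(\C),\Z)),\]
with its unit $\eta_v:\Z\to H_v$ and its trace $\varepsilon_v:H_v\to\Z$. We
have $\varepsilon_v\eta_v=2$.

Fix a subset $\sigma_0\subseteq\{1,\ldots,m\}$. For each $v$ we define an
arrow $f_v:H_v^0\to H_v^1$ by
\[ f_v:=\begin{cases}
\eta_v:\Z\to H_v & \mbox{if } v\notin\sigma_0,\\
\varepsilon_v:H_v\to\Z & \mbox{if } v\in\sigma_0.
\end{cases}\]
For $\sigma\subseteq\{1,\ldots,m\}$ put
\[ H(\sigma):=\bigotimes_{v\notin\sigma}H_v^0\otimes
\bigotimes_{v\in\sigma}H_v^1,\]
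with the factors ordered by $v$. Thus $H(\sigma_0)=\Z$. For
$\sigma\subseteq\tau$, the $f_v$ with $v\in\tau\setminus\sigma$ define a map
$f_{\sigma\tau}:H(\sigma)\to H(\tau)$.

Let $\Ah$ be the $\Z$-linear category whose objects are the subsets $\sigma$
and whose morphisms $\sigma\to\tau$ are the morphisms of Hodge structures
$H(\sigma)\to H(\tau)$. For a poset $Q$, let $\F_2[Q]$ be its linearization:
the group of morphisms $q\to q'$ is $\F_2$ if $q\le q'$ and zero otherwise.
Let $Q_m$ be the poset of subsets of $\{1,\ldots,m\}$.

\begin{lemma}\label{cube}
There is a $\Z$-linear functor $\rho:\Ah\to\F_2[Q_m]$ which is the identity on
objects and sends every $f_{\sigma\tau}$ to the non-zero morphism
$\sigma\to\tau$.
\end{lemma}

\begin{proof}
Let $\Ah_v$ be the full category of Hodge structures on the two objects $\Z$
and $H_v$. Morphisms between Hodge structures of weight zero are the maps
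which are equivariant for the Hodge group. The $\SL_2$-module $H_v\otimes\Q$
is the sum of the trivial and the adjoint representation. We obtain
\[ \Ah_v(\Z,H_v)=\Z\eta_v,\qquad \Ah_v(H_v,\Z)=\Z\varepsilon_v,\qquad
\Ah_v(H_v,H_v)=\Z\oplus\Z\,\eta_v\varepsilon_v .\]
Indeed, these equalities hold rationally by Schur's lemma, and $\eta_v$ and
$\varepsilon_v$ are primitive. If $\alpha+\beta\eta_v\varepsilon_v$ preserves
$H_v\cong M_2(\Z)$, then evaluating it on the matrix units $e_{12}$ and
$e_{11}$ shows that $\alpha,\beta\in\Z$.

Let $g_v:H_v^1\to H_v^0$ be the one of $\eta_v,\varepsilon_v$ which is not
$f_v$. Since $\varepsilon_v\eta_v=2$, we have $f_vg_vf_v=2f_v$. So the
two-sided ideal of $\Ah_v$ generated by $2$ and $g_v$ consists of the groups
\[ 2\Z\subseteq\Ah_v(\Z,\Z),\qquad 2\Z f_v,\qquad \Z g_v,\qquad
2\Z\oplus\Z\,\eta_v\varepsilon_v .\]
The quotient by this ideal is $\F_2[\{0<1\}]$, with $f_v$ as the non-zero
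arrow $0\to 1$.

By (C), the map
\[ \bigotimes_v\Ah_v(H_v^{i_v},H_v^{j_v})\longrightarrow
\Hom_{\mathrm{Hodge}}\Big(\bigotimes_vH_v^{i_v},\bigotimes_vH_v^{j_v}\Big)\]
is a rational isomorphism for all $i_v,j_v\in\{0,1\}$. It is an isomorphism
because a tensor product of saturated sublattices is saturated. Hence
$\Ah=\bigotimes_v\Ah_v$, and we let $\rho$ be the tensor product of the
quotient functors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
Put $m:=|P|$. The map $p\mapsto\{p'\,|\,p'\le p\}$ identifies $P$ with a
subset of $Q_m$ carrying the induced order. Take $\sigma_0:=p_0$.

Let $B_v\in\SH(k)^c$ be the suspension spectrum of the affine curve
$E_v\setminus\{\infty\}$, pointed at $(0,0)$. It is dualizable, by homotopy
purity and the dualizability of smooth projective varieties. By the Gysin
triangle, $M(B_v)$ is the Chow motive $h_1(E_v)$. Put
$Y_v:=B_v\wedge B_v^\vee$. Define $Y_v^0\to Y_v^1$ to be the coevaluation
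$\one\to Y_v$ if $v\notin\sigma_0$, and the evaluation $Y_v\to\one$ if
$v\in\sigma_0$. Smashing these $m$ arrows together gives a functor
$Q_m\to\SH(k)^c$. Let $Y$ be its restriction to $P$. Then $Y(p_0)=\one$.

For a Chow motive $N$, let
\[ \mathbf H(N):=\bigoplus_{j\in\Z}\,(H_{2j}(N,\Z)/\mathrm{torsion})(-j).\]
This is an additive functor from $\Chow$ to Hodge structures of weight zero,
and $\mathbf H(N(b)[2b])\cong\mathbf H(N)$ naturally in $N$. By (A), each
$M(Y(p))$ is a Chow motive and $\mathbf H(M(Y(p)))=H(p)$. The map
$Y(p\le p')$ induces $\pm f_{pp'}$. The signs come from the Koszul rule and
disappear after applying $\rho$.

Now let $\Lh$ be given, and let $\Ah_P\subseteq\Ah$ be the full subcategory on
$P$. We regard $\Lh$ as a $\Z$-linear functor on $\Ah_P$ by means of
Lemma \ref{cube}. Define an additive functor $\Phi$ from $\Chow$ to
$\F_2$-vector spaces by
\[ \Phi(N):=\Big(\bigoplus_{p\in P}
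\Hom_{\mathrm{Hodge}}(H(p),\mathbf H(N))\otimes_\Z\Lh(p)\Big)\Big/
\big(ua\otimes x-u\otimes\Lh(a)x\big),\]
where $a$ runs through the morphisms of $\Ah_P$. If $\mathbf H(N)=H(p)$ for
some $p\in P$, then $u\otimes x\mapsto\Lh(u)x$ is an isomorphism
$\Phi(N)\to\Lh(p)$ with inverse $x\mapsto\mathrm{id}\otimes x$. These
isomorphisms are natural with respect to $\Ah_P$. Therefore
$\Phi\circ M\circ\Sigma^{2b,b}\circ Y\cong\Lh$ for all $b$. By (B), the
composite
\[ F:\ \SH(k)^c\stackrel{M}{\longrightarrow}\DM_{gm}(\C)
\stackrel{t}{\longrightarrow}K^b(\Chow)
\stackrel{\Phi}{\longrightarrow}D(\F_2),\]
with $\Phi$ applied termwise, is exact and has the required property.
\end{proof}

\section{Unstable results}\label{unstable}

Here and in Section \ref{stable} we need the following results from
combinatorial group theory; see \cite{miller} for all three.

\begin{itemize}
\item[(D)] There is a finitely presented torsion-free group $\Gamma$ with
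unsolvable word problem (Novikov, Boone, Britton). It embeds into a finitely
presented group on two generators, whose word problem is then unsolvable as
well.
\item[(E)] From a word $w$ in the generators of $\Gamma$ one can compute a
presentation of a group $Q_w$, with two generators and a number of relators
independent of $w$, such that $Q_w$ is trivial if $w=1$ in $\Gamma$ and
contains $\Gamma$ otherwise (Adian, Rabin, Miller).
\item[(F)] Let $F_2$ be free on $x_1,x_2$ and let
$Q=\langle x_1,x_2\,|\,r_1,\ldots,r_s\rangle$. The subgroup
$\{(u,u')\,|\,u=u'\mbox{ in }Q\}$ of $F_2\times F_2$ has index $|Q|$ and is
generated by the tuple
\[ h(Q):=\big((x_1,x_1),(x_2,x_2),(1,r_1),\ldots,(1,r_s)\big)\]
(Mihailova).
\end{itemize}

Let $k$ be any field, $E$ an elliptic curve over $k$ defined over the prime
field, and $A:=E^4$. We identify $F_2$ with the subgroup of finite index in
$\SL_2(\Z)$ generated by
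$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Then
$\Lambda:=F_2\times F_2$ acts faithfully on $A$ by block diagonal matrices.

\begin{defn}\label{torus}
For a tuple $h=(h_1,\ldots,h_r)$ in $\Lambda$, let $T(h)$ be the simplicial
presheaf on $Sm/k$ obtained from $A$ by attaching $r$ copies of
$A\times\Delta^1$, the $j$-th along $(\mathrm{id},h_j):A\amalg A\to A$. Denote
by $\iota:A\to T(h)$ the inclusion, and put $X_n(h):=S^n\wedge T(h)_+$.
\end{defn}

Replacing $\Delta^1$ by $\A^1$ does not change the $\A^1$-homotopy type of
$T(h)$, and makes it a space of finite type in the sense of \cite{ns}. We will
distinguish these spaces by their cohomology with the following coefficients.

\begin{defn}\label{birational}
A presheaf $\Mh$ of abelian groups on $Sm/k$ is \emph{birational} if it takes
finite disjoint unions to products, and takes dense open immersions and the
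projections $U\times\A^1\to U$ to isomorphisms.
\end{defn}

For a subgroup $H\subseteq\Lambda$ and connected $U\in Sm/k$, put
\[ \Mh_H(U):=\Z[H\backslash A(U)],\]
and extend this to all $U$ by taking products over the components. A rational
map from a smooth variety to $A$ is a morphism, and $A$ contains no rational
curves. Hence $\Mh_H$ is birational.

\begin{lemma}\label{cohomology}
Let $H\subseteq\Lambda$ be generated by the tuple $h$. There is a bijection
\[ \HH_\bullet(k)(X_n(h),K(\Mh,n))\cong\Hom(\Mh_H,\Mh),\]
natural in the birational presheaf $\Mh$. Under it, restriction along $\iota$
is evaluation at the class of $\mathrm{id}_A$ in $\Mh_H(A)$.
\end{lemma}

\begin{proof}
Consider an elementary distinguished square, given by an open $U\subseteq Z$
and an \'etale $V\to Z$. We claim that
\[ 0\to\Mh(Z)\to\Mh(U)\oplus\Mh(V)\to\Mh(U\times_ZV)\to 0\]
is exact. We may assume $Z$ connected. If $U$ is empty, then $V\cong Z$ and
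the claim is clear. Otherwise $U\subseteq Z$ and $U\times_ZV\subseteq V$ are
dense, so both restriction maps are isomorphisms and the claim follows.

Thus the simplicial presheaf $U\mapsto K(\Mh(U),n)$ has the Brown--Gersten
property and satisfies Nisnevich descent
\cite[Section 3, Proposition 1.16]{mv}. It is also $\A^1$-invariant. So maps
into it in $\HH_\bullet(k)$ can be computed in the objectwise homotopy
category. There, maps $X_n(h)\to K(\Mh,n)$ correspond by adjunction to maps of
presheaves of sets $\pi_0T(h)\to\Mh$. The simplicial set $T(h)(U)$ is the
graph on $A(U)$ with an edge from $x$ to $h_jx$ for all $x$ and $j$. Hence
$\pi_0T(h)(U)=H\backslash A(U)$, which gives the bijection. The last assertion
follows by comparison with the empty tuple.
\end{proof}

\begin{prop}\label{membership}
Let $H\subseteq\Lambda$ be generated by the tuple $h$, and let $g\in\Lambda$.
If $g\in H$, then $\iota g$ and $\iota$ are homotopic as maps $A\to T(h)$. If
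$g\notin H$, then the induced maps $S^n\wedge A_+\to X_n(h)$ are distinct in
$\HH_\bullet(k)$ for every $n\ge 0$.
\end{prop}

\begin{proof}
The elements $g$ with $\iota g\simeq\iota$ form a subgroup of $\Lambda$. It
contains every $h_j$ by the construction of $T(h)$, hence it contains $H$.

Let $u:X_n(h)\to K(\Mh_H,n)$ correspond to the identity of $\Mh_H$ under
Lemma \ref{cohomology}. Its pull-backs along $\iota$ and $\iota g$ are the
basis elements $H$ and $Hg$ of $\Mh_H(A)=\Z[H\backslash\Mor(A,A)]$. These are
distinct if $g\notin H$.
\end{proof}

\begin{prop}\label{index}
Let $H\subseteq\Lambda$ be a subgroup. If the presheaves $\Mh_H$ and
$\Mh_\Lambda$ are isomorphic, then $H$ has finite index in $\Lambda$.
\end{prop}

\begin{proof}
The monoid $\Mor(A,A)$ of endomorphisms of the variety $A$ acts on $\Mh_H(A)$
from the right. By the multiplicativity of the degree, its non-invertible
elements form a two-sided ideal. Dividing $\Mh_H(A)$ by the images of these
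elements leaves $\Z[H\backslash\Aut(A)]$. Here
$\Aut(A)=A(k)\rtimes\GL_4(R)$ with $R:=\End_k(E)$. Taking coinvariants for the
translations then leaves $\Z[H\backslash\GL_4(R)]$. So the hypothesis gives an
isomorphism of right $\GL_4(R)$-modules
\[ \Z[H\backslash\GL_4(R)]\cong\Z[\Lambda\backslash\GL_4(R)].\]

The right hand side contains a non-zero vector fixed by $\Lambda$. Hence
$\Lambda$ has a finite orbit on $H\backslash\GL_4(R)$. This means that there
are $g\in\GL_4(R)$ and a subgroup $\Lambda_0\subseteq\Lambda$ of finite index
with $g\Lambda_0g^{-1}\subseteq H$.

The group $\Lambda_0$ contains non-trivial upper and lower unipotent matrices
in each of the two factors. So its $\Q$-linear span in $M_4(R\otimes\Q)$ is
the algebra $D:=M_2(\Q)\times M_2(\Q)$. Since $H\subseteq D$, we get
$gDg^{-1}\subseteq D$, with equality by dimension. Conjugation by $g$ also
preserves $M_4(R)$. It therefore induces an automorphism of the ring
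\[ D\cap M_4(R)=M_2(\Z)\times M_2(\Z)\]
and of its group of units $\GL_2(\Z)\times\GL_2(\Z)$. Now $\Lambda_0$ has
finite index in this group. Hence so do $g\Lambda_0g^{-1}$ and $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3}]
$i)$ By (D), choose a finitely presented group $Q$ on two generators with
unsolvable word problem. Put $W:=S^n\wedge A_+$ and $X:=X_n(h(Q))$. Let
$w\in F_2$. By (F) and Proposition \ref{membership}, the maps $W\to X$ induced
by $\iota$ and by $\iota\circ(1,w)$ agree in $\HH_\bullet(k)$ if and only if
$w=1$ in $Q$.

$ii)$ For a word $w$ in the generators of $\Gamma$, let $h_w:=h(Q_w)$ with
$Q_w$ as in (E). The length $r$ of this tuple is independent of $w$. Let
$\lambda$ be the standard $4$-tuple of generators of $\Lambda$, and write
$1^s$ for the tuple consisting of $s$ identities. Put
$X_0:=X_n(\lambda,1^r)$. It suffices to show that
\[ X_n(h_w,1^4)\cong X_0\mbox{ in }\HH_\bullet(k)\quad\Longleftrightarrow\quad
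w=1\mbox{ in }\Gamma.\]

Suppose $w=1$. Then $h_w$ generates $\Lambda$. Changing the attaching map of a
cylinder by a homotopy does not change the homotopy type, so
Proposition \ref{membership} gives
\[ T(h_w,1^4)\simeq T(h_w,\lambda)\cong T(\lambda,h_w)\simeq T(\lambda,1^r).\]

Conversely, suppose $X_n(h_w,1^4)\cong X_0$, and let $H$ be generated by
$h_w$. Lemma \ref{cohomology} and the Yoneda lemma in the category of
birational presheaves give $\Mh_H\cong\Mh_\Lambda$. By Proposition \ref{index}
and (F), the group $Q_w$ is finite. Since $\Gamma$ is infinite, (E) shows
that $w=1$.
\end{proof}

\section{Stable results}\label{stable}

Let $k\subseteq\C$ be a subfield and $\Pi$ a finitely presented group. Choose
a finite connected simplicial complex with fundamental group $\Pi$. Let $P$ be
its poset of simplices and $p_0\in P$. The localization $P[P^{-1}]$ is a
connected groupoid in which $p_0$ has automorphism group $\Pi$. Consequently,
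if a functor on $P$ inverts all arrows, then $\Pi$ acts on its value at $p_0$.
Conversely, every left $\F_2[\Pi]$-module $N$ arises in this way from a
functor $\Lh_N$ on $P$.

Let $Y:P\to\SH(k)^c$ be as in Theorem \ref{2}, and let $F_N$ be an exact
functor which that theorem provides for $\Lh_N$. Put
\[ G_\Pi:=\bigvee_{p<p'}\mathrm{cofib}\big(Y(p)\to Y(p')\big).\]

Fix for each generator of $\Pi$ a closed zigzag in $P$, based at $p_0$, which
represents it. A non-empty word in the generators and their inverses then
determines a closed zigzag by concatenation. Given such words
$w_1,\ldots,w_r$, let $\Theta$ be the wedge of the corresponding $r$
subdivided circles. It is a finite directed graph. Every vertex $x$ has a
label $p_x\in P$, and $p_x\le p_y$ for every edge $x\to y$. We define
\[ C(w_1,\ldots,w_r):=\mathrm{cofib}\Big(\partial:
\bigvee_{x\to y}Y(p_x)\longrightarrow\bigvee_{x}Y(p_x)\Big),\]
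where the wedges run over the edges and over the vertices of $\Theta$. On the
summand of an edge $x\to y$, the map $\partial$ has the component
$Y(p_x\le p_y)$ at $y$ and the component $-\mathrm{id}$ at $x$. The matrix of
$\partial$ is computable from the words, and its entries belong to a finite
list which depends only on $P$ and $Y$.

\begin{lemma}\label{loops}
Let $\Psi$ be an exact functor on $\SH(k)^c$ with $\Psi(G_\Pi)=0$. Then $\Pi$
acts on $\Psi(\one)$, and $\Psi(C(w_1,\ldots,w_r))$ is a cofibre of
\[ (w_1-1,\ldots,w_r-1):\Psi(\one)^{\oplus r}\to\Psi(\one).\]
\end{lemma}

\begin{proof}
The functor $\Psi\circ Y$ inverts all arrows of $P$, which gives the action.
Deleting the last edge of each circle leaves a maximal tree in $\Theta$.
Transport along this tree identifies every $\Psi(Y(p_x))$ with $\Psi(\one)$.
After this identification, the restriction of $\Psi(\partial)$ to the edges of
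the tree is the boundary map of the tree with constant coefficients. It is
split injective, and its cokernel is the sum map onto $\Psi(\one)$. The
remaining edge of the $i$-th circle maps to this cokernel by $w_i-1$ or by
$w_i^{-1}-1=(w_i-1)(-w_i^{-1})$, according to its orientation. The factor
$-w_i^{-1}$ is an automorphism of the source and does not affect the cofibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
We treat both meanings of $\langle-\rangle$ at once. We will apply
Lemma \ref{loops} to Verdier quotient functors, and to the functors
$F_N\circ\Sigma^{2b,b}$. The latter kill $G_\Pi$ and send $\one$ to the
$\Pi$-module $N$. Note that if they all kill an object $X$, then $F_N$
vanishes on $\langle X\rangle$ in either meaning.

$iii)$ By Lemma \ref{loops}, $\Pi$ acts on $\one$ in
$\SH(k)^c/\langle G_\Pi\rangle$. For $N=\F_2[\Pi]$, the functor $F_N$ factors
through this quotient and takes the action to the regular representation.
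Hence the action is faithful.

For the other two parts, let $\Gamma$ be as in (D), and let $\Pi$ be the free
product of $\Gamma$ and an infinite cyclic group with generator $c$. An
$\F_2[\Pi]$-module is then an $\F_2[\Gamma]$-module together with an arbitrary
linear automorphism $c$. Let $w$ be a non-empty word in the generators of
$\Gamma$ and their inverses.

$i)$ Put $X_w:=G_\Pi\vee C(w,cwc^{-1})$. It suffices to show that
$\one\in\langle X_w\rangle$ if and only if $w=1$ in $\Gamma$.

Suppose $w=1$, and let $\Psi$ be the quotient functor by $\langle X_w\rangle$.
By Lemma \ref{loops}, the zero object $\Psi(C(w,cwc^{-1}))$ is a cofibre of the
zero map $\Psi(\one)^{\oplus 2}\to\Psi(\one)$. So $\Psi(\one)=0$. As
$\langle X_w\rangle$ is thick, it contains $\one$.

Suppose $w\neq 1$. Then $w$ has infinite order. Let $N$ be the free
$\F_2[\Gamma]$-module of countably infinite rank. It is free of countably
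infinite rank over $\F_2[w^{\pm 1}]$. Hence $w-1$ is injective on $N$, and
$N=U\oplus U'$, where $U:=(w-1)N$ and $U'$ both have countably infinite
dimension. Let $c$ act by an automorphism which interchanges $U$ and $U'$.
Then $cwc^{-1}-1$ is injective with image $U'$, and so
\[ (w-1,\,cwc^{-1}-1):N\oplus N\to N\]
is an isomorphism. By Lemma \ref{loops}, $F_N$ vanishes on
$\langle X_w\rangle$. Since $F_N(\one)=N\neq 0$, we have
$\one\notin\langle X_w\rangle$.

$ii)$ Put $G:=G_\Pi\vee C(c)$. It suffices to show that
$C(cw)\in\langle G\rangle$ if and only if $w=1$ in $\Gamma$.

Suppose $w=1$. By Lemma \ref{loops}, $C(cw)$ and $C(c)$ become isomorphic in
$\SH(k)^c/\langle G\rangle$. Hence $C(cw)\in\langle G\rangle$.

Suppose $w\neq 1$. Let $N:=\F_2[\Gamma]$, with basis
$(e_\gamma)_{\gamma\in\Gamma}$. Partition this countably infinite basis into
ordered pairs, one of which is $(e_w,e_1)$. On each pair $(e,e')$ let $c$ act
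by $e\mapsto e'$ and $e'\mapsto e+e'$. Then $c^2+c+1=0$, so both $c$ and $c-1$
are invertible. By Lemma \ref{loops}, $F_N$ vanishes on $\langle G\rangle$. On
the other hand $cw$ fixes $e_1$, so $cw-1$ is not invertible and
$F_N(C(cw))\neq 0$. Therefore $C(cw)\notin\langle G\rangle$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} A.~Asok and F.~Morel, \emph{Smooth varieties up to
$\A^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. 227 (2011),
1990--2058.

\bibitem{bondarko} M.~Bondarko, \emph{Weight structures vs. $t$-structures;
weight filtrations, spectral sequences, and complexes (for motives and in
general)}, J. K-Theory 6 (2010), 387--504.

\bibitem{brown} E.~H.~Brown, \emph{Finite computability of Postnikov
complexes}, Ann. of Math. 65 (1957), 1--20.

\bibitem{efimov} A.~Efimov, \emph{Wall finiteness obstruction for DG
categories}, preprint, 2023.

\bibitem{fv} M.~Filakovsk\'y and L.~Vok\v{r}\'{\i}nek, \emph{Are two given maps
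homotopic? An algorithmic viewpoint}, Found. Comput. Math. 20 (2020),
311--330.

\bibitem{hs} M.~Hopkins and J.~Smith, \emph{Nilpotence and stable homotopy
theory II}, Ann. of Math. 148 (1998), 1--49.

\bibitem{imai} H.~Imai, \emph{On the Hodge groups of some abelian varieties},
K\=odai Math. Sem. Rep. 27 (1976), 367--372.

\bibitem{ks} B.~Kahn and R.~Sujatha, \emph{Birational motives, II: triangulated
birational motives}, Int. Math. Res. Not. (2017), 6778--6831.

\bibitem{miller} C.~F.~Miller III, \emph{Decision problems for groups: survey
and reflections}, in: Algorithms and classification in combinatorial group
theory, MSRI Publ. 23, Springer, 1992, 1--59.

\bibitem{morel} F.~Morel, \emph{$\A^1$-algebraic topology over a field},
Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{mv} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of
schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

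\bibitem{nw} A.~Nabutovsky and S.~Weinberger, \emph{Algorithmic aspects of
homeomorphism problems}, Contemp. Math. 231 (1999), 245--250.

\bibitem{ns} N.~Naumann and M.~Spitzweck, \emph{Brown representability in
$\A^1$-homotopy theory}, J. K-Theory 7 (2011), 527--539.

\bibitem{ro} O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{Modules over motivic
cohomology}, Adv. Math. 219 (2008), 689--727.

\bibitem{ss} J.~P.~Schemeil and F.~Sparks, \emph{Tate and Artin--Tate motivic
tensor-triangular geometry}, arXiv:2610.40806.

\bibitem{voevodsky} V.~Voevodsky, \emph{$\A^1$-homotopy theory}, Doc. Math.,
Extra Vol. ICM I (1998), 579--604.

\end{thebibliography}

\end{document}
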